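# All 114 Very Nearly Right Theories of Flavor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quark Yukawa matrices with nine non-zero entries carry a single CP phase. A recent numerical scan found that this phase clusters near multiples of $\pi/8$, and that fixing it gives sharp predictions for the unitarity triangle. We solve these nine-link textures exactly. Up to permutations and rephasings, the observed masses and mixings have exactly 114 realizations. They carry 36 phases, which we give in closed form to all orders in masses and mixings, along with the full loop invariant of every texture. The peaks of the scan and its counts of fixed-phase textures follow without a fit. At leading order all phases are fixed by $\beta$, $\gamma$ and one further angle $\psi$, which is also stable under running. Two effects previously treated as separate accidents are both the statement $\psi\simeq\pi/4$. Imposing this value predicts $\gamma=(65.5\pm1.1)^\circ$ from $\beta$, $|V_{cb}|$ and $m_s/m_b$.

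---

**Seeking an exact account of a flavor pattern.**—The Standard Model does not explain the quark masses or mixings, so any simple regularity among them deserves attention. One such regularity is the shape of the unitarity triangle. The measurements $\beta=(22.6\pm0.5)^\circ$ and $\gamma=(66.4\pm2.8)^\circ$ place $(\alpha,\beta,\gamma)$ close to $(\pi/2,\pi/8,3\pi/8)$.

Arkani-Hamed, Figueiredo, Hall and Manzari [1] connected this shape to the Yukawa matrices. They scanned full-rank pairs $(Y_u,Y_d)$ with nine non-zero entries, or links. The links join the nine quark fields into a graph with one loop, whose phase $\varphi$ is the only source of CP violation. The scan returned 156 classes of fits, with $\varphi$ near $\pi/8$, $\pi/4$, $3\pi/8$ or $\pi/2$. Fixing $\varphi$ at a special value then predicts a small, testable distortion of the triangle.

Several questions remained. The scan was not claimed to be exhaustive, and the analytic argument supporting it assumed hierarchical matrices. Corrections were derived analytically for three examples and obtained from fits otherwise. The $\pi/4$ peak and three of the $3\pi/8$ classes were attributed to accidents.

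In this letter we settle these questions by constructing the textures directly from the data. The construction needs no hierarchy and no expansion. Proofs are in the Supplementary Material (SM). All numbers that we derive are evaluations of closed formulas.

**Listing all 9-link textures.**—A *realization* is a pair $(Y_u,Y_d)$ with nine links that reproduces given masses and a given CKM matrix $V$. We identify realizations related by permutations or rephasings of the fields. We assume that the masses in each sector are non-zero and distinct, and that the Jarlskog invariant $J$ is non-zero.

Call the sparser matrix $Y_A$ and the other $Y_B$, and set

$$A=Y_AY_A^\dagger,\qquad B=Y_BY_B^\dagger,\qquad K=B^{-1}.$$

Let $e_1,e_2,e_3$ be the basis of quark doublets in which the texture holds. Let $|i\rangle,|j\rangle,|k\rangle$ be the eigenstates of $A$, where $(i,j,k)$ is a cyclic permutation of $(u,c,t)$ or of $(d,s,b)$.

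One pattern is exceptional. In the *hexagon*, $Y_A$ is diagonal and the six links of $Y_B$ form a single loop. The data exclude it by an elementary inequality, Eq. (S2). Every other realization singles out one quark $k$, which we call the spectator.

*Hexagons aside, any such data have exactly 19 realizations for each of the six spectators. They are listed in Table I. The observed data therefore have exactly 114 realizations.*

| Type | Links | Defining condition | Number |
|---|---|---|---|
| I | 4+5 | $e_3=\lvert k\rangle$, $B_{13}=0$ | 6 |
| II | 4+5 | $e_3=\lvert k\rangle$, $B_{12}=0$ | 6 |
| III | 4+5 | $e_3=\lvert k\rangle$, $K_{13}=0$ | 2 |
| IV | 4+5 | $e_3=\lvert k\rangle$, $K_{12}=0$ | 2 |
| V | 3+6 | $Y_B$ triangular, with one link in row $k$ | 2 |
| VI | 3+6 | rows $i,j$ of $Y_B$ occupy the same two columns | 1 |

*TABLE I. The realizations with spectator $k$.*

The reason is that a five-link matrix amounts to one zero in $B$ or in its inverse. Once $e_3=|k\rangle$, that zero determines $e_1$ and $e_2$.

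**Solving for the rephasing invariant.**—Let $|\ell\rangle,|m\rangle,|h\rangle$ be the light, middle and heavy eigenstates of $B$, and put $W_{in}=\langle i|n\rangle$. Thus $W=V$ if $Y_A=Y_u$, and $W=V^\dagger$ if $Y_A=Y_d$. Define

$$r_{ij}=-\frac{W_{i\ell}W_{j\ell}^*}{W_{ih}W_{jh}^*},\qquad w_{ij}(\sigma)=1+\sigma r_{ij},\qquad \tau=\frac{y_m^2-y_\ell^2}{y_h^2-y_m^2},\qquad \tau'=\tau\,\frac{y_h^2}{y_\ell^2}.\tag{1}$$

We need two functions:

$$F_k(\sigma)=\arg\frac{w_{ik}(\sigma)\,w_{jk}(\sigma)}{r_{ik}-r_{jk}},\qquad 
\tan G_k(\sigma)=\frac{S(\sigma)\,\mathrm{Im}\,r_{ij}}{\mathrm{Re}\,[\,w_{ij}(\sigma)(g_\ell+g_hr_{ij}^*)\,]},\tag{2}$$

where $g_n=|W_{jn}|^2-|W_{in}|^2$ and $S^2=(g_h-\sigma g_\ell)^2+4|W_{ih}W_{jh}w_{ij}(\sigma)|^2$.

As in Ref. [1], phases are understood up to sign and modulo $\pi$. *All realizations with the same spectator and type share one phase, given exactly by*

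$$\begin{aligned}
&\varphi_{\rm I}=F_k(\tau),\qquad \varphi_{\rm II}=G_k(\tau),\qquad \varphi_{\rm III}=F_k(\tau'),\qquad \varphi_{\rm IV}=G_k(\tau'),\\[2pt]
&\varphi_{\rm V}=\arg\,[\,w_{ij}(\tau')\,w_{jk}(\tau)\,w_{ki}(\tau)\,],\qquad 
\varphi_{\rm VI}=\arg\frac{w_{jk}(\tau)\,w_{ki}(\tau)}{w_{jk}(\tau')\,w_{ki}(\tau')}.
\end{aligned}\tag{3}$$

This gives 36 classes, which we label $t$-I, $c$-IV and so on. No phase depends on the masses of the sparser sector. In types I–IV, the masses of the other sector enter through a single ratio.

**Explaining the peaks.**—The hierarchy makes almost every $\tau r_{ij}$ small and every $\tau' r_{ij}$ large. The only exception is $|\tau r_{uc}|\simeq0.49$. It introduces one new angle of order unity,

$$\psi=\gamma-\arg w_{uc}(\tau)=\arg(\bar\rho+x+i\bar\eta),\qquad 
x=\left|\frac{V_{ud}}{V_{cb}}\right|^2\frac{y_s^2-y_d^2}{y_b^2-y_s^2}.\tag{4}$$

Geometrically, $\psi$ is what $\gamma$ becomes when the apex of the unitarity triangle is moved a distance $x$ parallel to the base. The data give $x=0.190\pm0.009$, and the central value of $\psi$ is $45.67^\circ$.

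At order $\lambda^2$, with $\lambda=|V_{us}|$, three small angles appear:

$$\epsilon=\arcsin\frac{J}{|V_{ud}V_{cb}V_{ts}|}=1.07^\circ,\quad 
\delta=\beta-\arg w_{ct}(\tau')=1.14^\circ,\quad 
\kappa=|\arg w_{ds}(\tau)|=0.19^\circ.\tag{5}$$

The first depends only on $V$. The other two scale as $(y_d/y_s)^2$ and $(y_c/y_t)^2$. Table II gives the whole spectrum.

| $k$ | I (×6) | II (×6) | III (×2) | IV (×2) | V (×2) | VI (×1) |
|---|---|---|---|---|---|---|
| $t$ | $\alpha+\epsilon$ | $\beta+\psi$ | $\beta+\epsilon-\delta$ | $\beta+\epsilon$ | $\gamma$ | $\gamma+\delta$ |
| | 92.02 | 67.54 | 22.59 | 23.67 | 66.45 | 67.65 |
| $c$ | $\psi$ | $\gamma$ | $\beta-\delta$ | $\beta$ | $\beta+\psi$ | $\beta+\psi-\delta$ |
| | 45.67 | 66.45 | 21.46 | 22.67 | 68.33 | 67.12 |
| $u$ | $\psi$ | $\gamma$ | $\alpha$ | $\alpha+\delta$ | $\beta+\gamma-\psi-\delta$ | $\beta+\gamma-\psi$ |
| | 45.75 | 66.44 | 90.97 | 92.18 | 42.24 | 43.44 |
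| $b$ | $\alpha+\epsilon$ | $\alpha+\epsilon+\kappa$ | $\gamma$ | $\gamma$ | $\beta+\epsilon$ | $\beta+\epsilon$ |
| | 92.07 | 92.24 | 66.43 | 66.44 | 23.63 | 23.64 |
| $s$ | $\beta+\epsilon-\kappa$ | $\beta+\epsilon$ | $\gamma-\epsilon$ | $\gamma-\epsilon$ | $\alpha+\kappa$ | $\alpha+\kappa$ |
| | 23.44 | 23.63 | 65.36 | 65.37 | 91.19 | 91.20 |
| $d$ | $\beta+\epsilon-\kappa$ | $\beta+\epsilon$ | $\alpha$ | $\alpha$ | $\gamma-\epsilon+\kappa$ | $\gamma-\epsilon+\kappa$ |
| | 23.48 | 23.67 | 91.03 | 91.05 | 65.55 | 65.56 |

*TABLE II. The 36 phases, with multiplicities in the headings. The expressions hold up to $O(\lambda^4)$, except for $t$-II, which holds up to $O(\lambda^2)$. The numbers, in degrees, are the exact Eq. (3) at $(\alpha,\beta,\gamma)=(91.0^\circ,22.6^\circ,66.4^\circ)$, with the other inputs of SM IV.*

At the central data, all 114 phases lie within $2.8^\circ$ of a multiple of $\pi/8$. Since the list is complete, no texture lies between the peaks, whether hierarchical or not. Collecting the entries by their leading value gives:

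| Leading phase | $\alpha$ | $\beta$ | $\gamma$ | $\beta+\psi$ | $\psi$ | $\beta+\gamma-\psi$ |
|---|---|---|---|---|---|---|
| Peak | $\pi/2$ | $\pi/8$ | $3\pi/8$ | $3\pi/8$ | $\pi/4$ | $\pi/4$ |
| Realizations | 29 | 35 | 26 | 9 | 12 | 3 |
| Classes | 9 | 10 | 10 | 3 | 2 | 2 |

The fixed-phase fits of Ref. [1] provide an independent check. At $(\pi/2,\pi/8,3\pi/8)$ they found $(29,35,35)$ textures in $(9,10,13)$ classes, three of the last group being accidental. All of these integers are reproduced.

The three accidental classes have $\varphi\simeq\beta+\psi$, so they share their origin with the $\pi/4$ peak. At leading order, *all the phases are multiples of $\pi/8$ if and only if $\beta$, $\gamma$ and $\psi$ are*. The histogram thus records three independent coincidences, one more than the unitarity triangle itself.

The total of 156 in the free-phase scan must contain repetitions. Each fit is an exact realization of nearby data, and so lies on one of our 114 branches. A possible cause, which we have not tested, is that the scan optimized adjacent phase windows separately and accepted all fits within $3\sigma$.

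**Predicting from a fixed phase.**—Assigning a value to $\varphi$ turns Eq. (3) into an exact sum rule. By the classification, this rule is both necessary and sufficient for the class to fit the data. Up to $O(\lambda^4)$, each of the 29 classes tied to a single angle predicts one of

$$\alpha-\tfrac{\pi}{2}\in\{0,-\kappa,-\epsilon,-\delta,-\epsilon-\kappa\},\quad
\beta-\tfrac{\pi}{8}\in\{0,\delta,\delta-\epsilon,-\epsilon,\kappa-\epsilon\},\quad
\gamma-\tfrac{3\pi}{8}\in\{0,-\delta,\epsilon,\epsilon-\kappa\}.\tag{6}$$

Examples I and III of Ref. [1] are the classes $t$-I and $u$-II, and Eq. (3) agrees with their stated corrections. Their Example II is $c$-IV, for which we find

$$\beta=\frac\pi8-\frac{y_d^2}{y_s^2}\left|\frac{V_{ub}}{V_{td}}\right|\sin\alpha+O(\lambda^6)\simeq\frac\pi8-0.06^\circ.\tag{7}$$

This replaces the shift $\sin(\pi/8)\,|V_{us}/V_{td}|\,y_s^2/y_b^2\simeq0.20^\circ$ printed there. The difference exceeds the projected LHCb error of $0.08^\circ$ on $\beta$ [1].

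The seven classes that contain $\psi$ are also predictive. The cleanest is $c$-I, whose phase equals $\psi$ to $0.002^\circ$. Setting it to $\pi/4$ gives

$$\frac{y_s^2-y_d^2}{y_b^2-y_s^2}=\left|\frac{V_{cb}}{V_{ud}}\right|^2(\bar\eta-\bar\rho),\qquad\text{that is,}\qquad 
\tan\gamma=\frac{(1+x)\tan\beta}{\tan\beta-x}.\tag{8}$$

Adding present errors in quadrature yields $\gamma=(65.5\pm1.1)^\circ$. For the ideal triangle, Eq. (8) reduces at leading order to the relation $(y_s/y_b)^2|V_{us}/V_{ub}|^2\simeq\sqrt2$ noticed in Ref. [1]. Here no special shape is assumed. With errors of $0.08^\circ$ on $\beta$ and $0.3^\circ$ on $\gamma$, Eq. (8) would fix $|V_{cb}|\,y_b/y_s$ to 0.7%.

The angle $\psi$ is unchanged by top-dominated one-loop running (SM V). Its proximity to $\pi/4$ therefore persists up to the scale where flavor is generated.

**Solving for the Yukawa triangle.**—The sharpest predictions of Ref. [1] fix the full complex invariant $R$, the alternating ratio of the links around the loop. For types I–IV we have $R=U/D$, where

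$$U=\frac{A_{12}}{A_{22}}\quad\text{or}\quad\frac{A_{11}}{A_{21}}$$

for the two choices of $Y_A$. The choices of $Y_B$ give

$$\begin{aligned}
D_{\rm I}&=-\frac{K_{12}}{K_{11}},\ \ \frac{B_{11}}{B_{21}}\ \text{(twice)}; &\qquad D_{\rm III}&=\frac{B_{12}}{B_{22}};\\
D_{\rm II}&=-\frac{K_{13}B_{32}}{K_{11}B_{22}},\ \ -\frac{B_{11}K_{22}}{B_{31}K_{23}},\ \ \frac{B_{11}B_{32}}{B_{31}B_{22}}; &\qquad D_{\rm IV}&=\frac{B_{13}}{B_{23}}.
\end{aligned}\tag{9}$$

The matrix elements are taken in the explicit bases of SM I. For the remaining types,

$$R_{\rm V}=-\frac{K_{ij}B_{jk}}{K_{ii}B_{ik}}\ \ (\text{and } i\leftrightarrow j),\qquad 
R_{\rm VI}=-\frac{K_{kj}B_{jk}}{K_{ki}B_{ik}}.\tag{10}$$

Each island of predictions in the $(\alpha,\beta)$ plane is therefore the solution of two explicit equations in two unknowns.

For example, the texture in Fig. 2 of Ref. [1] belongs to $t$-I, with $U=A_{12}/A_{22}$ and $D=B_{11}/B_{21}$. Let $p=|V_{ub}w_{ut}(\tau)|/|V_{cb}w_{ct}(\tau)|$, and let $\Delta_d=y_s^2-y_b^2$, with $\Delta_s,\Delta_b$ defined cyclically. Then, exactly,

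$$|U|=p\,\frac{y_c^2-y_u^2}{y_c^2+p^2y_u^2},\qquad 
|D|=\left|\frac{V_{td}V_{ts}V_{tb}}{\Delta_d\Delta_s\Delta_b}\right|\sum_{n=d,s,b}\frac{y_n^2\Delta_n^2}{|V_{tn}|^2}.\tag{11}$$

The conditions $F_t(\tau)=\pi/2$ and $|U/D|=\tan(\pi/8)$ hold at $p\simeq0.0928$ and $|D|\simeq0.224$. They give $(\alpha,\beta,\gamma)\simeq(88.9^\circ,23.7^\circ,67.4^\circ)$.

**Real determinants and strong CP.**—We can also decide when the phase can sit on a single link, with all others real, while $\det(Y_uY_d)$ stays real. In types I–V both matrices are triangular after permutations. The diagonal links alone form no loop, so the phase can be put on an off-diagonal link, which enters neither determinant. In type VI the determinant is proportional to the $2\times2$ minor formed by the loop. Exactly one of its two terms carries the phase, so it is complex.

Hence exactly 108 realizations admit a real determinant in this way, and six do not. Five of the six lie in the three peaks examined in Ref. [1], matching the five exceptions reported there. The sixth is $u$-VI, in the $\pi/4$ peak.

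**Relation to previous work.**—Nine-zero weak bases and their reconstruction from data were studied in Refs. [2–4]. The closest structural result is that of Emmanuel-Costa and González Felipe [5]. They determined which nine-zero *patterns* can always be reached by a change of basis, and excluded the hexagon by a fit. We recover their patterns and determine how many realizations these have, together with their phases and loop invariants.

Kuo, Mansour and Wu [6] listed ten hierarchical triangular pairs and observed that their phases approximate $\alpha$, $\beta$ or $\gamma$. The mass-independent limits $F_k(0)$ and $F_k(\infty)$ are phases of the Euler parametrizations of Fritzsch and Xing [7], which Yang wrote in invariant form [8]. Yang has also used inverse mass matrices in a perturbative treatment of the CP phase [9]. The scaling used in SM V is standard [10].

Real determinants in nine-zero textures are discussed in Refs. [1, 11]. Other routes to a right unitarity triangle appear in Refs. [12–14]. The clustering of $\varphi$, the Yukawa triangle, and the proposal to fix either of them in nine-link textures are due to Ref. [1].

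**Outlook.**—Nine-link textures reduce to 114 realizations and 36 exact relations. Future measurements can be tested against all of them by substitution. The relations hold at the scale where the texture is imposed, while our numbers use couplings at $M_Z$. Running and threshold effects must be added for a given ultraviolet model.

We have not explained why $\beta$, $\gamma$ and $\psi$ take their special values. The Yukawa triangle can account for the first two. It would be interesting to find a theory of spontaneous CP violation that also accounts for the third, since it would tie $m_s/m_b$ to the CKM matrix through Eq. (8).

---

# Supplementary Material

## I. Classification of 9-link textures

### I.a. Preliminaries

Regard $A$ and $B$ as fixed operators on $\mathbb C^3$. A Yukawa pair consists of an orthonormal basis $e_a$ and a factorization $YY^\dagger$ of each operator in that basis. Since $J\ne0$, no entry of $W$ vanishes, and only scalars commute with both $A$ and $B$. The Yukawa pair therefore determines the basis up to a common phase.

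A disconnected link graph makes $A$ and $B$ simultaneously block diagonal. A graph without loops can be rephased to be real. Either case gives $J=0$. So any factorization has at least nine links, and a nine-link graph has exactly one loop. In particular, *when a construction below produces nine zeros, the other nine entries are automatically non-zero*.

Each $Y$ has full rank, so we can permute its columns to make its diagonal non-zero. Draw an arrow $a\to b$ for each off-diagonal link $Y_{ab}$; here $a,b,c$ denote basis indices. If there is no directed cycle, $Y$ is upper triangular in some order $(a,b,c)$, and the column permutation is unique.

For each order, the Cholesky decomposition gives exactly one triangular factor, up to column phases. Evaluating $B=YY^\dagger$ and $K=(Y^{-1})^\dagger Y^{-1}$ gives

$$\frac{Y_{ac}}{Y_{cc}}=\frac{B_{ac}}{B_{cc}},\qquad \frac{Y_{bc}}{Y_{cc}}=\frac{B_{bc}}{B_{cc}},\qquad \frac{Y_{ab}}{Y_{bb}}=-\frac{K_{ab}}{K_{aa}},\tag{S1}$$

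and likewise for $A$. Full rank requires at least three links in each sector, so the links split as $4+5$ or $3+6$.

### I.b. Four plus five links

The matrix $Y_A$ has one arrow. Label its ends 1 and 2. Then $e_3$ is an eigenvector $|k\rangle$ of $A$. Conversely, any basis with $e_3=|k\rangle$ admits two such factors, $1\to2$ and $2\to1$.

The matrix $Y_B$ has two arrows. If they formed a cycle, some $e_a$ would be an eigenvector of $B$. It would be parallel or orthogonal to $|k\rangle$, forcing $J=0$. So $Y_B$ is triangular with one additional zero. By Eq. (S1):

- Each of the three patterns $a\to c\to b$, $\;b\to c\to a$ and $a\leftarrow c\to b$ exists if and only if $B_{ab}=0$.
- The pattern $a\to c\leftarrow b$ exists if and only if $K_{ab}=0$.

Let $M$ stand for $B$ or $K$, and put $P=1-|k\rangle\langle k|$. Up to exchanging 1 and 2, there are two places for the zero.

*Case $M_{13}=0$.* This says $e_2\propto PM|k\rangle$. That vector is non-zero, because $|k\rangle$ is not an eigenvector of $B$.

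*Case $M_{12}=0$.* This says that $e_1,e_2$ are the eigenvectors of $PMP$ in the plane orthogonal to $|k\rangle$. Its two eigenvalues there are distinct, because $M_{ij}\neq0$ by Eq. (S4) below.

In each case the basis exists and is unique up to phases and relabeling. This gives $2\times3$ realizations of each of types I and II, and $2\times1$ of each of types III and IV. They are inequivalent, since they differ in spectator, in link graph, or in the arrows drawn on a fixed basis.

### I.c. Three plus six links

Now $Y_A$ is diagonal and the basis is $|i\rangle,|j\rangle,|k\rangle$. Every off-diagonal entry of $B$ is non-zero, since otherwise $B$ could be rephased to be real. The three arrows of $Y_B$ fall into three cases.

*No cycle.* The six orderings give six Cholesky factors, two for each choice of the last index $k$. This is type V.

*A two-cycle on $i,j$.* If the third arrow is $i\to k$, rows $j$ and $k$ share no column and $B_{jk}=0$. This is excluded, as is $j\to k$. So the third arrow leaves $k$. Up to column order, with rows ordered $(i,j,k)$,

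$$Y_B=\begin{pmatrix}*&*&0\\ *&*&0\\ *&0&*\end{pmatrix}.$$

View the rows as three vectors with Gram matrix $B$. Choosing the columns means choosing an orthonormal basis $f_1,f_2,f_3$ for their span. The pattern requires $f_3$ to be orthogonal to rows $i$ and $j$, and $f_2$ to be orthogonal to $f_3$ and row $k$. Row $k$ is not parallel to $f_3$, because $B_{ik}\ne0$. There is thus exactly one solution for each $k$, up to phases. This is type VI.

*A three-cycle.* This is the hexagon. Row $k$ has two links. One, $Y_{k1}$, lies in its only column shared with row $i$. The other, $Y_{k2}$, lies in its only column shared with row $j$. Hence $|B_{ik}|^2<B_{ii}|Y_{k1}|^2$ and $|B_{jk}|^2<B_{jj}|Y_{k2}|^2$, so

$$\frac{|B_{ik}|^2}{B_{ii}B_{kk}}+\frac{|B_{jk}|^2}{B_{jj}B_{kk}}<1.\tag{S2}$$

For the data of SM IV, the left side is $0.42+0.84$ when $k=t$ and $0.99+0.99$ when $k=b$. Both sums stay above 1.1 even if $|V_{ub}|$, $|V_{cb}|$ and $y_s/y_b$ all move by 10%. Hexagons are therefore excluded in both sectors.

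The total is $6\times(6+6+2+2+2+1)=114$.

## II. Exact loop invariants

### II.a. One family of operators

Let $X(\sigma)=|h\rangle\langle h|-\sigma|\ell\rangle\langle\ell|$. Comparing eigenvalues shows that

$$B=y_m^2+(y_h^2-y_m^2)\,X(\tau),\qquad K=y_m^{-2}-(y_m^{-2}-y_h^{-2})\,X(\tau').\tag{S3}$$

Between distinct eigenstates of $A$,

$$X_{ij}(\sigma)=W_{ih}W_{jh}^*\,w_{ij}(\sigma).\tag{S4}$$

This never vanishes for real $\sigma$, because $\mathrm{Im}\,r_{ij}=\pm J/|W_{ih}W_{jh}|^2$. Types I and III obey $X_{13}=0$ at $\sigma=\tau$ and $\tau'$ respectively. Types II and IV obey $X_{12}=0$ at the same two values.

Choose the phases of $|\ell\rangle,|m\rangle,|h\rangle$ so that all $W_{kn}>0$, and let $E$ be their real span. Then $|k\rangle\in E$, and $X$ and $P$ preserve $E$. The bases of types I–IV can therefore be chosen in $E$. In such a basis $B$ is real, and so is its Cholesky factor $Y_B$. The only complex link is the off-diagonal link of $Y_A$, which must then lie on the loop. Hence

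$$\varphi=\arg A_{12},\qquad A_{12}=(y_i^2-y_j^2)\langle e_1|i\rangle\langle i|e_2\rangle .\tag{S5}$$

This is independent of the choice of arrows.

### II.b. Types I and III

In components along $|i\rangle,|j\rangle$, write $e_2=(v_i,v_j)$ and $e_1=\zeta\,(v_j^*,-v_i^*)$, where $\zeta=\det(e_1,e_2)$. Equation (S5) becomes $\varphi=\arg(v_iv_j/\zeta)$.

The vectors $P|\ell\rangle$ and $P|h\rangle$ are real combinations of $e_1$ and $e_2$. So $\zeta$ is a real multiple of their determinant,

$$W_{i\ell}W_{jh}-W_{j\ell}W_{ih}=-\frac{W_{kh}}{W_{k\ell}}\,W_{ih}W_{jh}\,(r_{ik}-r_{jk}),$$

whose modulus is $|W_{km}|\neq0$. Since $e_2\propto PX|k\rangle$, the pair $(v_i,v_j)$ is a real multiple of $(W_{ih}w_{ik},\,W_{jh}w_{jk})$. The factor $W_{ih}W_{jh}$ cancels, leaving $\varphi=F_k(\sigma)$.

### II.c. Types II and IV

On the plane orthogonal to $|k\rangle$, expand the traceless part of $PX(\sigma)P$ in Pauli matrices with coefficient vector $\mathbf n$. With $C=W_{ih}W_{jh}^*$,

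$$n_1-in_2=C\,w_{ij}(\sigma),\qquad n_3=-\tfrac12(g_h-\sigma g_\ell),\qquad |\mathbf n|=S/2 .$$

Let $Q=PX(0)P$, with vector $\mathbf q=\mathbf n|_{\sigma=0}$. Let $Z=|i\rangle\langle i|-|j\rangle\langle j|$, with vector $\mathbf z=(0,0,1)$. In the texture basis $Q_{21}$ is real and $A_{12}$ is a real multiple of $Z_{12}$. So $\varphi=\arg(Z_{12}Q_{21})$, provided this product is non-zero.

The product is invariant under rephasing $e_1$ and $e_2$, which are the eigenvectors along $\hat{\mathbf n}$. It therefore equals

$$Z_{12}Q_{21}=\mathbf z\cdot\mathbf q-(\mathbf z\cdot\hat{\mathbf n})(\mathbf q\cdot\hat{\mathbf n})\pm i\,\hat{\mathbf n}\cdot(\mathbf z\times\mathbf q).$$

Multiply by $|\mathbf n|^2$. The real part becomes $\mathbf n_\perp\cdot(q_3\mathbf n_\perp-n_3\mathbf q_\perp)$, where $\perp$ denotes the first two components. In complex notation the bracket is $-\tfrac12\sigma C(g_\ell+g_hr_{ij})$. The imaginary part becomes $\pm\tfrac12S\sigma|C|^2\,\mathrm{Im}\,r_{ij}$. Thus

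$$|\mathbf n|^2Z_{12}Q_{21}=-\tfrac12\sigma|C|^2\Big\{\mathrm{Re}\,[w_{ij}(g_\ell+g_hr_{ij}^*)]\pm iS\,\mathrm{Im}\,r_{ij}\Big\}.$$

This is non-zero for $\sigma>0$, and its phase is $G_k(\sigma)$.

### II.d. Types V and VI

For type V in the order $(i,j,k)$, the invariant is $R=(Y_{ij}/Y_{jj})/(Y_{ik}/Y_{jk})$. Equation (S1) gives $R_{\rm V}$.

For type VI, $R=(Y_{i2}/Y_{j2})/(Y_{i1}/Y_{j1})$. Row $k$ meets the other rows only in column 1, so $Y_{i1}/Y_{j1}=B_{ik}/B_{jk}$. Column 3 is proportional to $|k\rangle$, so $(Y^{-1})_{2k}=0$. Since $KY=(Y^{-1})^\dagger$, this reads $K_{ki}Y_{i2}+K_{kj}Y_{j2}=0$, which gives $R_{\rm VI}$.

The two phases are $\arg(K_{ij}B_{jk}B_{ki})$ and $\arg[B_{jk}B_{ki}/(K_{jk}K_{ki})]$. On inserting Eqs. (S3) and (S4), the phases of the $W$ factors cancel. This completes the proof of Eq. (3).

### II.e. Moduli

In Eq. (9), $U$ is the ratio of the row-1 and row-2 entries in the two-link column of $Y_A$. The factor $D$ is the same ratio for $Y_B$, taken through row 3 in type II. Each expression is read off from Eq. (S1). In the order listed, the patterns are:

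- Type I: $1\to2\to3$, then $3\to2\to1$ and $1\leftarrow2\to3$.
- Type II: $1\to3\to2$, $\;2\to3\to1$ and $1\leftarrow3\to2$.
- Types III and IV: $1\to2\leftarrow3$ and $1\to3\leftarrow2$.

For Eq. (11), the components of $e_2$ satisfy $|v_u/v_c|=p$, which gives $|U|$. The vector $e_1$ is orthogonal to $|t\rangle$ and $B|t\rangle$. Since $\sum\Delta_n=\sum y_n^2\Delta_n=0$, its components in the down mass basis are proportional to $\Delta_n/V_{tn}$. Put $\mu_n=\Delta_n^2/|V_{tn}|^2$. Using $B_{13}=0$,

$$B_{11}=\frac{\sum y_n^2\mu_n}{\sum\mu_n},\qquad 
|B_{21}|^2=(B^2)_{11}-B_{11}^2=\frac{\sum_{n<n'}\mu_n\mu_{n'}(y_n^2-y_{n'}^2)^2}{(\sum\mu_n)^2}.$$

By unitarity the last numerator equals $|\Delta_d\Delta_s\Delta_b|^2/|V_{td}V_{ts}V_{tb}|^2$, which gives $|D|$.

## III. Expansion in small flavor parameters

We use the Wolfenstein expansion at fixed $z=\bar\rho+i\bar\eta$. We count $y_d/y_s$ and $y_s/y_b$ as order $\lambda^2$, and $y_u/y_c$ and $y_c/y_t$ as at most order $\lambda^3$. When $Y_A=Y_d$ we conjugate $W$, which only reverses the signs of the phases.

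By the definitions of the angles, $\arg(r_{uc},r_{ct},r_{tu})=(\gamma,\beta,\alpha)$ exactly. Similarly, $\arg(r_{ds},r_{sb},r_{bd})$ are the angles of the triangle formed by rows $u$ and $t$, the last being $\alpha$. In the standard phase convention, $\arg r_{ds}-\beta=\arg(V_{ts}/V_{cd})=\epsilon+O(\lambda^4)$. In both sectors the three moduli are of order $(\lambda^{-4},\lambda^2,1)$.

Write $\theta_{ij}(\sigma)=\arg w_{ij}(\sigma)$. Up to $O(\lambda^4)$:

| $ij$ | $uc$ | $ct$ | $tu$ | $ds$ | $sb$ | $bd$ |
|---|---|---|---|---|---|---|
| $\theta_{ij}(\tau)$ | $\gamma-\psi$ | 0 | 0 | $\kappa$ | 0 | 0 |
| $\theta_{ij}(\tau')$ | $\gamma$ | $\beta-\delta$ | $\alpha$ | $\beta+\epsilon$ | $\gamma-\epsilon$ | $\alpha$ |

The second form of $\psi$ in Eq. (4) follows from the exact identity $1/r_{uc}^*=z\,|V_{cb}/V_{ud}|^2$. Columns V and VI of Table II are sums of these entries.

**Types I and III.** We have

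$$F_k=\theta_{jk}-\theta_{ki}-\omega_k,\qquad \omega_k=\arg(r_{ik}-r_{jk}).\tag{S6}$$

For $k=t$, write $r_{ut}-r_{ct}=r_{ut}[1-V_{cd}V_{ub}/(V_{ud}V_{cb})]$. The bracket has modulus $|V_{ts}/(V_{ud}V_{cb})|$ and imaginary part $-J/|V_{ud}V_{cb}|^2$. So $\omega_t=-\alpha-\epsilon$ exactly. Transposing $V$ gives the same value for $\omega_b$.

For the other spectators, one term dominates $r_{ik}-r_{jk}$ by at least a factor of order $\lambda^{-4}$. Modulo $\pi$, this gives $\omega_c=-\omega_u=\gamma$ and $\omega_s=-\omega_d=\beta+\epsilon$, up to $O(\lambda^4)$. Columns I and III follow.

**Types II and IV.** Since $\mathrm{Im}[w_{ij}(g_\ell+g_hr_{ij}^*)]=(\sigma g_\ell-g_h)\,\mathrm{Im}\,r_{ij}$, Eq. (2) is equivalent, up to sign, to

$$\tan G_k=N_k\tan(\theta_{ij}-\chi_k),\qquad \chi_k=\arg(g_\ell+g_hr_{ij}),\qquad N_k=\frac{S}{|g_h-\sigma g_\ell|}.\tag{S7}$$

We use three facts.

1. At leading order, $g_\ell+g_hr_{ij}$ is a real multiple of $(1-z^*)/z^*$, $1/z$ and $z^*$ for $k=t,c,u$. So $-\chi_k\simeq\alpha,\gamma,\gamma$ modulo $\pi$. Exchanging $\beta$ and $\gamma$ gives $\alpha,\beta,\beta$ for $k=b,s,d$.
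2. At $\sigma=0,\tau,\tau',\infty$, we have $N_k=1+O(\lambda^2)$ for $k=t,b$, and $N_k=1+O(\lambda^4)$ otherwise.
3. As $\sigma\to0$ or $\infty$, $X$ becomes proportional to a rank-one projector. Then $PX|k\rangle$ is an eigenvector of $PXP$, so $G_k=F_k$.

For $k=c,u,s,d$ it follows that $G_k(\sigma)=G_k(0)+\theta_{ij}(\sigma)$, with $G_k(0)=\gamma,\gamma,\beta+\epsilon,\beta+\epsilon$, all up to $O(\lambda^4)$. For $k=t,b$ we have $G_k(\tau')=F_k(\infty)+O(\lambda^4)$, which gives $\beta+\epsilon$ and $\gamma$.

The factor $N_b$ changes by only $O(\lambda^4)$ between $0$ and $\tau$, so $G_b(\tau)=\alpha+\epsilon+\kappa+O(\lambda^4)$. Finally, $G_t(\tau)=\alpha+\gamma-\psi+O(\lambda^2)$, which is equivalent to $\beta+\psi$. This completes Table II.

**The charm spectator.** Here $\omega_c-\gamma$, $\theta_{ct}(\tau)$ and $N_c-1$ are all $O(\lambda^6)$. Hence $\varphi_{\rm I}=\psi+O(\lambda^6)$, which gives Eq. (8). Likewise,

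$$\varphi_{\rm IV}=\beta+\alpha-\theta_{tu}(\tau')+O(\lambda^6)=\beta+\frac{\sin\alpha}{\tau'|r_{tu}|}+O(\lambda^6),$$

which gives Eq. (7).

## IV. Numerical values

We take the central values at $M_Z$ compiled in Ref. [1]:

$$(y_u,y_c,y_t)=(7.04\times10^{-6},\,3.56\times10^{-3},\,0.967),\qquad (y_d,y_s,y_b)=(1.54\times10^{-5},\,3.06\times10^{-4},\,1.630\times10^{-2}),$$

with $|V_{us}|=0.22517$, $|V_{cb}|=0.04189$, $\beta=22.6^\circ$ and $\gamma=66.4^\circ$. Unitarity then gives

$$|V_{ud}|=0.97431,\quad |V_{cd}|=0.225035,\quad |V_{ub}|=0.0037187,\quad |V_{td}|=0.0086473,\quad |V_{ts}|=0.041156 .$$

The mass ratios are $(\tau,\tau')=(3.517\times10^{-4},\,394.0)$ for $Y_A=Y_u$, and $(1.355\times10^{-5},\,2.557\times10^{5})$ for $Y_A=Y_d$.

The numbers in Table II follow, up to rounding, from the exact Eqs. (3), (S6) and (S7) and the values below. Angles are in degrees, modulo $180^\circ$.

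| $k$ | $ij$ | $\lvert r_{ij}\rvert$ | $\arg r_{ij}$ | $\theta_{ij}(\tau)$ | $\theta_{ij}(\tau')$ | $\omega_k$ | $\chi_k$ | $N_k(\tau)$ | $N_k(\tau')$ |
|---|---|---|---|---|---|---|---|---|---|
| $t$ | $uc$ | 1407.5 | 66.40 | 20.73 | 66.40 | −92.07 | 87.90 | 1.0187 | 1.1127 |
| $c$ | $tu$ | 2.268 | 91.00 | 0.05 | 90.94 | 66.40 | −66.40 | 1.0000 | 1.0002 |
| $u$ | $ct$ | 0.04649 | 22.60 | 0.00 | 21.46 | −66.44 | 113.64 | 1.0035 | 1.0030 |
| $b$ | $ds$ | 616.45 | 23.63 | 0.19 | 23.63 | −92.07 | 87.74 | 1.0924 | 1.1128 |
| $s$ | $bd$ | 0.4194 | 91.00 | 0.00 | 91.00 | 23.63 | −23.63 | 1.0001 | 1.0000 |
| $d$ | $sb$ | 0.02036 | 65.37 | 0.00 | 65.36 | −23.67 | 156.40 | 1.0034 | 1.0005 |

The relative errors on $y_s$, $y_b$ and $|V_{cb}|$ are 1.3%, 0.55% and 1.9% [1]. Treated as independent, they give an error of 0.009 on $x$. Equation (8) has $\partial\gamma/\partial x=1.99$ rad and $\partial\gamma/\partial\beta=-0.90$. The resulting errors on $\gamma$ are $1.04^\circ$ and $0.45^\circ$, or $1.1^\circ$ in quadrature.

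## V. Renormalization group running of $\psi$

In the one-loop Standard Model equations, keep only $y_t$ in the flavor-dependent terms. The up-type eigenstates are then independent of scale, and

$$16\pi^2\,\frac{dY_d}{d\ln\mu}=\Big(f-\tfrac32\,y_t^2\,|t\rangle\langle t|\Big)Y_d,$$

where $f$ is real and flavor universal. In the up mass basis, running multiplies each row of $Y_d$ by a positive number. The phases of all entries of $B=Y_dY_d^\dagger$ and of $K=B^{-1}$ are therefore constant.

By Eqs. (S3) and (S4),

$$\arg\left(-\frac{K_{uc}}{B_{uc}}\right)=\theta_{uc}(\tau')-\theta_{uc}(\tau)=\psi+O(\lambda^8).$$

So $\psi$ is scale independent in the same approximation in which $\alpha$, $\beta$ and $\gamma$ are.
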